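# Universal MBQC with one parity-phase angle, Pauli measurements and optimal degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study resource states made by applying the gate $\exp(-i\frac{\alpha}{2}Z\otimes Z)$ once along each edge of a simple graph. For every $\alpha$ that is not a multiple of $\pi/2$, we construct planar graphs of bounded degree whose states are approximately universal under Pauli $X$ and $Z$ measurements and feed-forward. The excluded angles give stabiliser states. We then determine, up to constant factors, how much connectivity a weak interaction requires. As $\alpha\to0$, the least degree of a universal family is $\Theta(\alpha^{-1})$, and among planar graphs it is $\Theta(\alpha^{-2})$. Here universality means preparing the output of any circuit, with each output qubit encoded in a register of polylogarithmic size. The lower bounds allow arbitrary single-qubit measurement bases and use no complexity assumption. They follow from an inequality bounding localisable entanglement by a sum over trails in the graph.

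*Keywords*: Measurement-based quantum computation, weighted graph states, localisable entanglement

## 1 Introduction

In measurement-based quantum computation (MBQC), an entangled state is prepared in advance, and an algorithm is run by measuring its qubits in adaptively chosen bases. The one-way model [1] uses maximally entangling gates for the first task and non-Pauli measurements for the second. Each requirement has been removed separately, using the *parity-phase gate*

$$P(\alpha)=\exp\left(-i\tfrac{\alpha}{2}Z\otimes Z\right).$$

Kissinger and van de Wetering [2] removed the non-Pauli measurements. Their PPM model (parity-phase with Pauli measurements) is deterministic and uses only the $X$ and $Z$ bases. It requires $\alpha=\pi/2^k$ with $k\ge2$, and it stacks parallel edges to obtain the maximally entangling gate $P(\pi/2)$.

Yamazaki and Takeuchi [3] removed the maximally entangling gates. They showed that any one entangling angle suffices on a suitable planar graph. Their scheme uses non-Pauli bases tuned to that angle. For a cluster state of $N$ sites and failure probability $\varepsilon$, it consumes $O(\alpha^{-12}\log^2(N/\varepsilon))$ qubits per site, and the degree of its graph grows with $N$.

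This leaves two questions. Can both requirements be dropped together? If so, how many neighbours must a qubit have to compensate for a weak interaction?

In this paper we answer both. Universality is defined in Section 2, and *XZ-universal* means that only Pauli $X$ and $Z$ measurements are used. Below, $C$ is an absolute constant, and $M=nD\log^{C}(nD/\varepsilon)$ for circuits of width $n$ and depth $D$, simulated with error $\varepsilon$.

**Theorem.** *Consider states obtained by applying $P(\alpha)$ once per edge of a simple graph.*

**(a)** *For every $\alpha\notin\frac\pi2\mathbb Z$ there is an XZ-universal family of planar graphs of bounded degree. For $0<\alpha\le\pi/4$, it has degree at most $C\alpha^{-2}$ and at most $C\alpha^{-2}M$ qubits.*

**(b)** *For $0<\alpha\le\pi/4$ there is an XZ-universal family with degree at most $C\alpha^{-1}$ and at most $C\alpha^{-1}M$ qubits.*

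**(c)** *Let $\alpha\notin\pi\mathbb Z$, and allow arbitrary single-qubit measurement bases. Every universal family of maximum degree $\Delta$ satisfies $\Delta\ge1/|\sin\alpha|$. If its graphs are planar, then $\Delta\ge1/(12\sin^2\alpha)$.*

The angles omitted from (a) are those for which $P(\alpha)$ is a Clifford gate, so that Pauli measurements are classically simulable.

Part (a) is proved in Sections 3–5, by building a controlled-$Z$ gate out of frustrated triangles. Part (b), in Section 6, needs a different mechanism, because a qubit with $O(1/\alpha)$ neighbours is almost pure. There we store information in the majority vote of a block of $O(1/\alpha)$ qubits. Section 7 proves (c).

**Related work.** The closest results are [2] and [3]. We extend Pauli universality from the angles of [2] to every non-Clifford angle, with no parallel edges. Relative to [3], we use only two Pauli bases, make the degree independent of the computation, and reduce the dependence of the qubit count on the angle from $\alpha^{-12}$ to $\alpha^{-2}$ for planar graphs and $\alpha^{-1}$ in general. The controlled-phase gates of [3] equal $P(\alpha)$ up to local $Z$-rotations, so the theorem also applies to their states when arbitrary bases are allowed. In exchange, our outputs are approximate and, at bounded degree, encoded. The gates of [2] are exact, and [3] yields an exact cluster state upon success.

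Weighted graph states first appeared as universal resources in the work of Gross et al. [4], which also corrects by-products by repeated trials. Pauli-universal hypergraph states [5–7] use three-qubit gates. Parity projection through a common neighbour appears in [3, 8]. From [3] we borrow the ideas of repeating this projection in parallel, and of selecting one successful entangler among many attempts. Collective spins have been used as continuous-variable cluster nodes, for example in [9]. Threshold theorems were transferred to MBQC in [10, 11]. Our trail inequality is analogous to Fisher's self-avoiding-walk bound for Ising correlations [12], and its proof uses duplicated spin variables as in [13].

## 2 The uniform PPM model

For a simple graph $G=(V,E)$, the resource state is

$$|G,\alpha\rangle=\prod_{uv\in E}P(\alpha)_{uv}\,|+\rangle^{\otimes V}.$$

A *measurement pattern* measures qubits one at a time in orthonormal bases. The next qubit and its basis may depend on the *record*, which consists of the earlier outcomes and any coins tossed by the classical controller.

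A *family* provides, for all $n$, $D$ and $0<\varepsilon<1/3$, a graph with $\mathrm{poly}(n,D,1/\varepsilon)$ vertices. The graph has disjoint output registers $Q_1,\dots,Q_n$, each of size at most $w=\mathrm{polylog}(nD/\varepsilon)$. The implied constants may depend on $\alpha$.

The family is *universal* if the following holds for every depth-$D$ circuit $U$ of $H$, $T$ and nearest-neighbour $CZ$ gates on a line of $n$ qubits. There is a pattern which measures all qubits outside the registers, and possibly some inside. For each record $x$ there are decoding channels $\mathcal D^x_j$ from $Q_j$ to one qubit, and they satisfy:

* **(U1)** The decoded state, averaged over $x$, has fidelity at least $1-\varepsilon$ with $U|0\cdots0\rangle$.
* **(U2)** A $Z$-measurement of the $j$-th decoded qubit can be performed by measuring the qubits of $Q_j$ individually, in bases determined by $x$, and processing the outcomes classically.

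Fidelity with a pure state means $\langle\psi|\rho|\psi\rangle$. The family is *XZ-universal* if all measurements, including those in (U2), are of $X$ or $Z$, and the classical processing takes polynomial time. No post-selection is allowed. By (U2), a computation with classical output never has to carry out the decoding channels.

*Remark.* Some encoding is necessary at bounded degree. A qubit of degree $d$ has a Bloch vector of length $|\cos\alpha|^d$. By concavity, its expected concurrence with the rest after any pattern is at most $(1-\cos^{2d}\alpha)^{1/2}$. For $\cos\alpha\ne0$ and bounded $d$, a fixed physical qubit therefore cannot hold half of an arbitrarily good Bell pair.

*Convention.* We write $Z(\theta)=\mathrm{diag}(1,e^{i\theta})$ and ignore global phases. The entangling gates commute, so in an analysis each can be postponed until one of its qubits is measured. A known Pauli $Z$ commutes with these gates and only flips a later $X$-outcome, so we treat it as already corrected. A pattern fragment implements a gate *with error $\delta$* if, after these corrections and after its internal outcomes are forgotten, its channel is within $\delta$ of the gate in diamond norm.

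## 3 Leaves, links and triangles

Let a qubit have neighbours with total spin $S=\sum_v Z_v$. Measuring it applies the following Kraus operators to those neighbours:

$$
\begin{aligned}
&Z\text{-basis, outcome }z=\pm1: && 2^{-1/2}\exp(-i\alpha zS/2),\\
&X\text{-basis, outcome }+: && \cos(\alpha S/2),\\
&X\text{-basis, outcome }-: && -i\sin(\alpha S/2).
\end{aligned}\tag{1}
$$

In particular, the $Z$-outcome is a uniformly random sign, whatever the state of the neighbours.

A **leaf** of $u$ is a qubit adjacent only to $u$. Measuring it in $Z$ applies $Z(\pm\alpha)$ to $u$. Measuring it in $X$ applies $I$ or $Z$, and so removes it harmlessly.

A **link** between $u$ and $v$ is a set of $L$ qubits, each adjacent to exactly $u$ and $v$. Put

$$\gamma=\cos^L\alpha,\qquad t=\gamma^2 .$$

To *cut* the link, measure all its qubits in $Z$. This applies $Z(k\alpha)\otimes Z(k\alpha)$, where $k$ is the sum of the outcomes.

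To *use* the link, measure all its qubits in $X$. Let $\Pi_0$ and $\Pi_1$ project $u,v$ onto even and odd parity. If $j\ge1$ outcomes are $-$, then (1) gives an operator proportional to $Z_u^j\Pi_0$. After correcting $Z_u^j$ and merging these cases, we have two Kraus operators:

$$\text{all }+:\quad \gamma\Pi_0+\Pi_1,\qquad\qquad\text{otherwise}:\quad\sqrt{1-\gamma^2}\,\Pi_0.\tag{2}$$

The associated isometry is within $\sqrt2|\gamma|$ of the one for $\gamma=0$. A used link is therefore a parity measurement with error $O(|\gamma|)$.

A **triangle** on $u,v$ consists of a new apex qubit and three links, joining $u$, $v$ and the apex in pairs. We use the links and measure the apex in $Z$. Suppose all link outcomes are $+$. Among three bits, either all three pairs agree or exactly one does. By (2), the amplitude for bit values $(u,v)$ is multiplied by $2^{-1/2}\gamma$ times the corresponding entry of

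$$
\mathrm{OR}_t=\begin{pmatrix}t&1\\1&1\end{pmatrix}
\qquad\text{or}\qquad
\mathrm{NAND}_t=\begin{pmatrix}1&1\\1&t\end{pmatrix},\tag{3}
$$

according as the apex is found in $|0\rangle$ or $|1\rangle$.

## 4 Measurement patterns for rotations and CZ

Fix $\alpha\notin\frac\pi2\mathbb Z$ and $0<\delta\le1/2$.

**The rotation pattern.** To implement $Z(\ell\alpha)$ for an integer $\ell$, attach $R$ leaves to the qubit. Measure them in $Z$ until the outcomes sum to $\ell$, then measure the rest in $X$. The value of $\ell$ can be chosen at run time.

The pattern fails only if a simple random walk misses $\ell$ during $R$ steps. By the reflection principle, this has the same probability as the walk ending in $[-|\ell|,|\ell|)$. That interval contains $|\ell|$ integers of the right parity, each reached with probability at most $R^{-1/2}$. Hence

$$\Pr[\text{failure}]\le|\ell|/\sqrt R.\tag{4}$$

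**The seed.** We next prepare an approximation to $CZ|{+}{+}\rangle$ with a heralded chance of success. Take qubits $a,b,c,d$, with triangles on $(a,c)$, $(b,c)$ and $(c,d)$. Measure the triangles as in Section 3, and measure $c$ and $d$ in $X$. Declare success if:

* all link outcomes are $+$;
* the three apices are found in $|0\rangle$, $|0\rangle$ and $|1\rangle$ respectively;
* $c$ gives $-$ and $d$ gives $+$.

By (3), the unnormalised state of $a,b$ then has amplitudes $2^{-9/2}\gamma^3g(a,b)$, where

$$
\begin{aligned}
g(a,b)&=\sum_{c,d\in\{0,1\}}(-1)^c\,\mathrm{OR}_t(a,c)\,\mathrm{OR}_t(b,c)\,\mathrm{NAND}_t(c,d)\\
&=2t^{\,2-a-b}-(1+t).
\end{aligned}
$$

As a matrix,

$$g=-(1-t)\begin{pmatrix}1+2t&1\\1&-1\end{pmatrix}.\tag{5}$$

So the seed succeeds with probability at least $q_0=t^3(1-t)^2/128$, and its state is then within $O(t)$ of $CZ|{+}{+}\rangle$.

**The CZ pattern.** Let $L$ be the least integer for which $t\le\delta^2$, and set

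$$K=\lceil q_0^{-1}\ln(1/\delta)\rceil,\qquad R=\lceil KL/\delta^2\rceil .$$

Place $K$ seeds between the data qubits $u$ and $v$. For the $i$-th seed, add a link from $u$ to $a_i$ and a link from $b_i$ to $v$. Attach $R$ leaves to each of $u$ and $v$. The measurements are as follows.

1. Run all the seeds and choose a successful one, with qubits $a,b$.
2. Cut the links to the other seeds, and measure their remaining qubits in $Z$.
3. Use the links $ua$ and $bv$, obtaining parities $r$ and $r'$.
4. Measure $a$ and $b$ in $X$, obtaining bits $e$ and $e'$.
5. Use the leaves to undo the rotations that step 2 applied to $u$ and $v$.

To verify this, first suppose that the seed and the parity measurements are perfect. Steps 3 and 4 then multiply the amplitude for data bits $(u,v)$ by a constant times

$$(-1)^{(u\oplus r)(v\oplus r')+e(u\oplus r)+e'(v\oplus r')}.$$

This is $CZ$ followed by the known by-product $Z^{r'+e}\otimes Z^{r+e'}$.

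Now consider the errors. All seeds fail with probability at most $\delta$, in which case we continue with an arbitrary one. The imperfect seed and links contribute $O(\delta)$, by (2) and (5). The rotation to be undone at $u$ is $Z(k\alpha)$, where $k$ is a sum of at most $KL$ independent signs. Since $\mathbb E|k|\le\sqrt{KL}$, equation (4) bounds the failure probability of step 5 by $\delta$ at $u$, and likewise at $v$. The probabilities of these failures do not depend on the data. The pattern therefore implements $CZ$ with error $O(\delta)$.

The choice of $L$ gives $L\le1+2\ln(1/\delta)/\sin^2\alpha$ and $t>\delta^2\cos^2\alpha$. The number of auxiliary qubits is thus

$$K(11L+7)+2R\le\frac{\mathrm{poly}(1/\delta)}{\sin^2\alpha\,\cos^6\alpha}.\tag{6}$$

A seed is three triangles sharing one vertex, with each side replaced by parallel paths. It can be drawn in the plane with $a$ and $b$ on the outer face. The seeds are placed in parallel between $u$ and $v$, so substituting the whole fragment for an edge preserves planarity.

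## 5 Proof of universality

To keep the degree bounded, we hold $\delta$ fixed and run a fault-tolerant circuit on top of these patterns.

### The fault-tolerant circuit

A *location* in a circuit is a preparation, a reset, or a gate, including an idle step. Noise *has rate $p$* if a random set $F$ of locations is faulty, with $\Pr[F\supseteq I]\le p^{|I|}$ for every set $I$. Faulty locations may act arbitrarily on their own qubits and on a shared environment.

We use the one-dimensional threshold theorem of Aharonov and Ben-Or [14]; see also [15] for this formulation of the noise.

**Threshold theorem.** *There are $p_0>0$ and a finite universal gate set with the following property. Any circuit on a line with $N$ locations can be efficiently converted into a circuit on a line with $N\,\mathrm{polylog}(N/\varepsilon)$ locations, each involving at most three adjacent qubits. Each output qubit is encoded in a concatenated CSS code block of size $\mathrm{polylog}(N/\varepsilon)$. Under noise of rate $p_0$, ideal decoding of these blocks gives the intended output with error at most $\varepsilon$.*

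In this scheme logical $X$ is transversal, and logical $Z$ can be read by measuring every qubit in $Z$ and decoding classically.

We apply the theorem to a programmable circuit with $O(nD)$ locations, in which each possible gate of $U$ is controlled by a fresh program qubit. A program qubit is prepared in $|0\rangle$ and then acted on by $I$ or $X$. The resulting fault-tolerant circuit has $O(M)$ locations. It depends on $U$ only through choices between $I$ and $X$ at certain single-qubit locations.

### The base graph

Write $J(\theta)=HZ(\theta)$, and recall the elementary step of the one-way model [1]. A qubit holds $X^\xi Z^\zeta|\psi\rangle$, where the controller knows the *frame* $(\xi,\zeta)$. Join it by $CZ$ to a fresh $|+\rangle$, apply $Z((-1)^\xi\theta)$ to the old qubit, and measure the old qubit in $X$. The outcome $\mu$ is uniformly random, and the new qubit holds

$$X^{\mu\oplus\zeta}Z^{\xi}J(\theta)|\psi\rangle.\tag{7}$$

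Decompose each gate location into boundedly many single-qubit gates and nearest-neighbour $CZ$ gates. Express the single-qubit gates as words in the $J(\theta)$, all of the same length. A reset is performed by measuring and ignoring the old qubit, and starting again from $|+\rangle$.

Wires now become paths, and $CZ$ gates become rungs between neighbouring paths. We pad with $J(0)^2=I$ so that no vertex lies on two rungs. We also end every location with $J(0)^2$ on each wire. By (7), the outgoing frame of an ideal location is then uniform and independent of the incoming frame and the data.

This gives a planar *base graph* $B$ of degree at most three, which does not depend on $U$.

### From small errors to faults

Our errors are partly coherent and may depend on the frame. They can be brought into the noise model above by a classical operation.

Consider a location with $k\le3$ output wires and ideal channel $\mathcal U$. Fix its incoming frame. Its implementation is an instrument $(\Phi_g)_g$ from the frame-corrected input to the physical output, where $g$ ranges over the $4^k$ outgoing frames. Let $\mathcal P_g$ denote conjugation by the Pauli operator $g$. Call the implementation *$\eta$-accurate* if, for every incoming frame,

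$$\sum_g\left\|\Phi_g-4^{-k}\mathcal P_g\mathcal U\right\|_\diamond\le\eta .$$

**Lemma 1.** *Let $\eta\le p/4096$. After an $\eta$-accurate location, let the controller overwrite the outgoing frame by a uniformly random one with probability $p$. The result is a mixture of the ideal instrument, with weight $1-p$, and another instrument, with weight $p$.*

*Proof.* The new instrument is $\Phi'_g=(1-p)\Phi_g+p\,4^{-k}\sum_h\Phi_h$. The map $\mathcal R=4^{-k}\sum_h\mathcal P_h\mathcal U$ sends every state to $I/2^k$. By accuracy, the remainder

$$\Psi_g=\Phi'_g-(1-p)4^{-k}\mathcal P_g\mathcal U$$

is within $\eta$ of $p\,4^{-k}\mathcal R$ in diamond norm. The unnormalised Choi matrix of $p\,4^{-k}\mathcal R$ is $p\,8^{-k}I$. That of $\Psi_g$ is Hermitian and differs from it by at most $2^k\eta\le p\,8^{-k}$ in operator norm. Hence $\Psi_g$ is completely positive. Finally, $\sum_g\Psi_g$ multiplies traces by $p$, so $(\Psi_g/p)_g$ is an instrument. ∎

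From now on we fix $p=p_0/2$ and $\eta=p/4096$, and overwrite frames in this way after every location. The frames are regarded as part of the environment. The weight $p$ does not depend on them, so $\eta$-accurate locations fail independently with probability $p$.

### Proof of part (a)

Replace each edge of $B$ by the $CZ$ pattern, and attach a rotation pattern to each vertex. The resulting graph is simple and planar. It remains to make every location $\eta$-accurate.

The angles $\theta=0,\pi$ need no rotation pattern, and $\theta=\pm\alpha$ are available by (4). Words of even length in these $J(\theta)$ include $Z(\pm\alpha)$, $Z(\pi)$ and their conjugates by $H$.

Since $\alpha\notin\frac\pi2\mathbb Z$, the rotations $Z(\alpha)$ and $Z(\pi)$ generate a group that is either infinite or cyclic of order at least six. We therefore have rotations of order at least six, possibly infinite, about two different axes. A proper closed subgroup of $SO(3)$ either lies in a copy of $O(2)$, which has only one axis of order above two, or is polyhedral, with all orders at most five. Our words are consequently dense among single-qubit gates.

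By compactness and padding, some fixed word length approximates every single-qubit gate well enough that each location is $\eta/2$-accurate when the patterns are perfect. We then choose $\delta$ small enough, and the rotation patterns large enough, to contribute at most a further $\eta/2$. These choices depend only on $\alpha$, so the degree is bounded.

Let $Q_j$ consist of the last vertices of the wires in the $j$-th output code block. The decoder undoes the frame and decodes the code. Lemma 1 and the threshold theorem give (U1), and the CSS readout gives (U2).

For the quantitative claim, first let $\alpha\le\delta$. Every single-qubit gate has the exact form $J(0)J(\theta_1)J(\theta_2)J(\theta_3)$. Every angle is within $\alpha$ of some $\ell\alpha$ with $0\le\ell\le2\pi/\alpha$. By (4), a total of $\lceil(2\pi/(\alpha\delta))^2\rceil$ leaves then suffices for any $Z$-rotation with error $O(\delta)$. Each location now contains an absolutely bounded number of patterns, so $\delta$ can be an absolute constant $\delta_0$. Together with (6), this gives degree $O(\alpha^{-2})$ and $O(\alpha^{-2}M)$ qubits.

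On the remaining interval $[\delta_0,\pi/4]$, the word length can be chosen uniformly. Indeed, a finite set of words that is a sufficiently fine net at one angle remains so at nearby angles, and the interval is compact. By (4) and (6), the pattern sizes are then uniformly bounded there. ∎

*Remark.* One can omit fault tolerance, use Solovay–Kitaev words, and take $\delta$ inverse-polynomially small. By (4) and (6), this gives planar graphs of polynomial size which prepare $U|0\cdots0\rangle$ on unencoded qubits, up to a known Pauli operator and error $\varepsilon$. Only $X$ and $Z$ are measured, but the degree is no longer bounded.

## 6 Lowering the degree

We now prove (b). Part (a) covers angles bounded away from zero, so we may assume that $\alpha$ is below a small absolute constant. We keep the base graph $B$, with the exact words of length four, and realise its vertices differently.

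### Blocks as qubits

A *block* is a set of $m$ qubits, with $m$ odd. Define

$$S=\sum_iZ_i,\qquad s=|S|,\qquad\bar Z=\operatorname{sgn}S,\qquad\bar X=\prod_iX_i .$$

The operators $\bar X$ and $\bar Z$ anticommute and define a qubit. We measure $\bar Z$ by taking the majority of the $Z$-outcomes. We measure $\bar X$ by taking the product of the $X$-outcomes and forgetting the individual values.

The observables $Z_iZ_j$ within a block commute with the entangling gates, with $\bar X$, and with every $Z$-measurement. We may therefore analyse the pattern as if they had been measured at the start, without the controller learning the results. Each block is then a qubit, spanned by a bit string and its complement, in the state $|+\rangle$. Its *magnitude* $s$ is a classical random variable, distributed as the absolute value of a sum of $m$ random signs. Different blocks have independent magnitudes.

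Since $S=s\bar Z$, joining two blocks by a complete bipartite graph applies exactly

$$P(\alpha ss')\tag{8}$$

to their qubits. We would like both magnitudes to be near

$$r=\sqrt{\pi/(2\alpha)},$$

so that (8) is near $P(\pi/2)$. We take $m$ to be the least odd integer with $m\ge r^2$, which makes $r$ a typical magnitude.

A *satellite* of a block is a qubit adjacent to all of that block and to nothing else. By (1), measuring it in $Z$ applies $Z(\pm\alpha s)$ to the block's qubit. Measuring it in $X$ gives $-$ with probability $\sin^2(\alpha s/2)$ and applies only a known power of $\bar Z$. Satellites can thus estimate $s$ without disturbing the qubit.

### The pattern

Let $\delta\le1/2$ be an absolute constant, to be fixed below. Put $q=\sin^2(\alpha r/2)$, and redefine the pattern sizes as

$$
K=\left\lceil\frac{20}{\delta}\ln\frac1\delta\right\rceil,\quad
L=\left\lceil\frac{48K}{\delta^3q}\right\rceil,\quad
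\Lambda=\left\lceil4r+\frac{3K\sqrt m}{\delta}\right\rceil,\quad
R=\left\lceil\frac{4\Lambda^2}{\delta^2}\right\rceil .
$$

Place $K$ blocks at each vertex of $B$, and give each block $L+R$ satellites. For each edge $uv$ of $B$, join all block qubits at $u$ to all block qubits at $v$.

As $\alpha\to0$ we have $q\sim\pi\alpha/8$, so $m$, $L$ and $R$ are all $O(1/\alpha)$. The degree is at most $3Km+L+R=O(1/\alpha)$, and there are $O(M/\alpha)$ qubits. The measurements are as follows.

1. For each block, measure $L$ satellites in $X$. Let $Y$ be the number of $-$ outcomes divided by $Lq$, and *accept* the block if $|Y-1|\le\delta$. At each vertex $v$, keep the first accepted block, or the first block if none is accepted. Write $s_v$ for its magnitude.
2. Measure the other blocks and their remaining satellites in $Z$. Let $\beta_v$ be the total spin found in the discarded blocks at the neighbours of $v$. The block kept at $v$ has now received $Z(\alpha s_v\beta_v)$.
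3. Run the one-way computation on the kept blocks. When it calls for $Z(\theta)$ at $v$, let $\theta'\in[0,2\pi)$ be congruent to $\theta-\frac\pi2\deg_Bv$, and set $\ell=\lfloor\theta'/(\alpha r)\rfloor$. Measure the remaining satellites in $Z$ until their outcomes sum to $\ell-\beta_v$, and measure any left over in $X$. Then measure $\bar X$, unless $v$ is an output vertex.

We use $\theta=0$ at vertices where no rotation is called for. Note that $0\le\ell\le2\pi/(\alpha r)=4r$.

### Proof of part (b)

The $Z$-outcomes of satellites are independent uniform signs, so we may imagine $R$ of them drawn in advance at each vertex. Call a vertex $v$ *good* if:

* **(G1)** $|s_v/r-1|\le\delta$;
* **(G2)** the magnitudes of its $K$ blocks sum to at most $K\sqrt m/\delta$;
* **(G3)** the walk formed by its $R$ signs visits both $\Lambda$ and $-\Lambda$.

These conditions involve only the randomness at $v$, so different vertices are good independently. Condition (G2) fails with probability at most $\delta$, by Markov's inequality and $\mathbb Es\le\sqrt m$. The same bound holds for (G3), by (4).

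For (G1), condition on the magnitude $s$ of a block. Then $Y$ has mean $h(s)=\sin^2(\alpha s/2)/q$ and variance at most $h(s)/(Lq)$. The function $h$ is increasing on $[0,m]$, because $\alpha m/2\le\pi/4+\alpha$. For fixed $\kappa$, we also have $h(\kappa r)\to\kappa^2$ as $\alpha\to0$. So for small enough $\alpha$,

$$
|s/r-1|\le\tfrac\delta4\ \Rightarrow\ |h(s)-1|\le\tfrac{3\delta}4,
\qquad
|s/r-1|>\delta\ \Rightarrow\ |h(s)-1|\ge\tfrac{5\delta}4 .
$$

Rejecting a block of the first kind, or accepting one of the second kind, requires $|Y-h(s)|\ge\delta/4$. If $h(s)\ge3$, it requires $|Y-h(s)|\ge h(s)/2$. By Chebyshev's inequality, either mistake has probability at most $48/(Lq\delta^2)\le\delta/K$.

By the central limit theorem, $s/r$ converges in law to the absolute value of a standard Gaussian. The density of this limit exceeds $2/5$ on $[7/8,9/8]$. For small $\alpha$, a block is therefore of the first kind with probability at least $\delta/10$, and is accepted with probability at least $\delta/20$. The probability that none of the $K$ blocks is accepted is at most $\delta$. So is the probability that some block of the second kind is accepted. Altogether,

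$$\Pr[v\text{ is not good}]\le4\delta.\tag{9}$$

Now condition on the values of the $Z_iZ_j$, the outcomes of steps 1 and 2, and the signs drawn in advance. None of these carries information about the kept qubits. What remains is a one-way computation with the gate (8) on each edge of $B$ and a $Z$-rotation at each vertex.

Suppose $v$ and its neighbours are good. Then $|\ell-\beta_v|\le\Lambda$, so the walk in step 3 reaches its target, and steps 2 and 3 together apply $Z(\alpha s_v\ell)$. For each neighbour $u$ we have

$$|\alpha s_us_v-\pi/2|\le4\delta,\qquad|\alpha s_v\ell-\theta'|\le\alpha r+2\pi\delta .$$

We may assume $\alpha r\le\delta$. Write $P(\pi/2)=CZ\cdot\big(Z(\pi/2)\otimes Z(\pi/2)\big)$, and count the local factors as part of the vertex rotations. Each edge at $v$ then implements $CZ$ with error $O(\delta)$, and $v$ implements $Z(\theta)$ with error $O(\delta)$.

Call a location *spoilt* if one of its vertices, or a neighbour of one, is not good. For small $\delta$, every unspoilt location is $\eta$-accurate, and Lemma 1 applies to it. We count the spoilt locations as faulty.

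There is an absolute constant $c$ such that being spoilt depends on at most $c$ vertices, and each location shares such vertices with fewer than $c$ others. Any set $I$ of locations thus contains at least $|I|/c$ locations that are spoilt independently. By (9),

$$\Pr[\text{all of }I\text{ is spoilt}]\le(4c\delta)^{|I|/c}\le p^{|I|}$$

for a sufficiently small absolute constant $\delta$. Adding the independent faults from Lemma 1 gives noise of rate $2p=p_0$, so the threshold theorem applies.

The register $Q_j$ consists of all blocks at the output vertices of the $j$-th code block. The decoder extracts the qubit $(\bar X,\bar Z)$ from each kept block and continues as in Section 5. This gives (U1). Since $\bar Z$ is a majority vote, (U2) holds as well. ∎

## 7 Proof of optimality

For distinct vertices $a,b$, consider patterns that measure every other qubit of $|G,\alpha\rangle$, in arbitrary bases. The *localisable entanglement* $\mathcal E_{ab}$ is the largest expected concurrence that such a pattern can leave on $a,b$ [16]. The concurrence of a pure two-qubit state with amplitude matrix $\chi$ is $2|\det\chi|$.

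A *trail* is a walk that repeats no edge. We write $|\Gamma|$ for the length of a trail $\Gamma$.

**Lemma 2.** *For every simple graph and every $\alpha$,*

$$\mathcal E_{ab}\le\sum_{\text{trails }\Gamma\text{ from }a\text{ to }b}|\sin\alpha|^{|\Gamma|}.\tag{10}$$

*Proof.* Fix the controller's coins. Each record $x$ then corresponds to a product bra $\langle\phi^x|=\bigotimes_{v\ne a,b}\langle\phi_v^x|$. These bras form an orthonormal basis, even when the pattern is adaptive. Write $\phi_v(z)=\langle\phi^x_v|z\rangle$ for $z=\pm1$, and let $\chi_x$ be the unnormalised amplitude matrix left on $a,b$. The expected concurrence is $\sum_x|2\det\chi_x|$.

Take two spin configurations $z,z'\in\{\pm1\}^V$, and put

$$\sigma_v=\tfrac12(z_v+z'_v),\qquad\tau_v=\tfrac12(z_v-z'_v).$$

At each vertex, one of these is $0$ and the other is $\pm1$.

Let $\Gamma$ be a trail from $a$ to some vertex $u$. Let $\nu\in\{\pm1\}^E$ equal $1$ on all edges that do not meet its vertex set $V(\Gamma)$. Define

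$$
W_x(\Gamma,\nu)=2^{-|V|}\sum_{z,z'}\tau_u\tau_b
\prod_{v\in V(\Gamma)}\tau_v^2
\prod_{v\ne a,b}\phi_v(z_v)\phi_v(z'_v)
\prod_{vv'\in E\setminus\Gamma}e^{-i\alpha(\sigma_v\sigma_{v'}+\nu_{vv'}\tau_v\tau_{v'})}.
$$

We have $\tau_a^3=\tau_a$ and $\sigma_v\sigma_{v'}+\tau_v\tau_{v'}=\frac12(z_vz_{v'}+z'_vz'_{v'})$. For the empty trail at $a$ and $\nu\equiv1$, the quantity $W_x$ therefore equals

$$\sum_{z_a,z_b,z'_a,z'_b}\tau_a\tau_b\,\chi_x(z_a,z_b)\,\chi_x(z'_a,z'_b)=2\det\chi_x .$$

*Extending a trail.* Suppose $u\ne b$. Let $e_j=uv_j$, for $1\le j\le d$, be the edges at $u$ not used by $\Gamma$, in a fixed order. Put $\theta_j=\alpha\nu_{e_j}\tau_u\tau_{v_j}$.

Exchanging $z_u$ and $z'_u$ negates $\tau_u$. It fixes every other $\sigma$ and $\tau$, and it fixes the product of the $\phi$'s. Because the summand contains the odd factor $\tau_u$, we may replace $\prod_je^{-i\theta_j}$ by its odd part. That part telescopes:

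$$
\frac12\Big(\prod_je^{-i\theta_j}-\prod_je^{i\theta_j}\Big)
=-i\sum_j\sin\theta_j\prod_{l<j}e^{i\theta_l}\prod_{l>j}e^{-i\theta_l}.
$$

Here $\sin\theta_j=\nu_{e_j}\tau_u\tau_{v_j}\sin\alpha$. In every non-zero term $\sigma_u=0$, so the remaining factor $e^{-i\alpha\sigma_u\sigma_{v_j}}$ on $e_j$ equals $1$. Consequently

$$W_x(\Gamma,\nu)=-i\sin\alpha\sum_{j=1}^d\nu_{e_j}W_x(\Gamma e_j,\nu^{(j)}),\tag{11}$$

where $\nu^{(j)}$ is $\nu$ with the signs of $e_1,\dots,e_{j-1}$ reversed. When $d=0$, the right side is zero.

Start from the empty trail and apply (11) until every surviving trail has reached $b$. This terminates because edges are never reused. It expresses $2\det\chi_x$ as a sum over distinct trails $\Gamma$ from $a$ to $b$ of terms $W_x(\Gamma,\nu_\Gamma)$, with coefficients of modulus $|\sin\alpha|^{|\Gamma|}$. The signs $\nu_\Gamma$ do not depend on $x$.

*Bounding a completed trail.* It remains to show $\sum_x|W_x(\Gamma,\nu)|\le1$ when $\Gamma$ ends at $b$. Put $\Omega=V(\Gamma)$. Only configurations with $z'=-z$ on $\Omega$ contribute. On these, $\sigma_v\sigma_{v'}=0$ whenever $\nu_{vv'}=-1$. The product over edges therefore factorises as $f(z)f(z')$, where

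$$f(z)=\prod_{vv'\in E\setminus\Gamma}e^{-i\alpha\nu_{vv'}z_vz_{v'}/2}.$$

For $y\in\{\pm1\}^\Omega$, define a unit vector on the measured qubits by

$$|\psi_y\rangle=2^{-(|V|-|\Omega|)/2}\sum_{z:\,z_\Omega=y}f(z)\,|z_{V\setminus\{a,b\}}\rangle .$$

It does not depend on $x$, and

$$W_x(\Gamma,\nu)=2^{-|\Omega|}\sum_y\langle\phi^x|\psi_y\rangle\langle\phi^x|\psi_{-y}\rangle .$$

For each $y$, the Cauchy–Schwarz inequality and orthonormality give $\sum_x|\langle\phi^x|\psi_y\rangle\langle\phi^x|\psi_{-y}\rangle|\le1$. Averaging over $y$ completes the proof. ∎

To pass from physical qubits to encoded outputs, we use a theorem of Verstraete, Popp and Cirac [16]. For any pure state of qubits, the localisable entanglement of two qubits is at least the absolute covariance of any $\pm1$-valued measurements on those two qubits.

**Lemma 3.** *Suppose a pattern and decoders satisfying (U2) produce $(|00\rangle+|11\rangle)/\sqrt2$ from $Q_1$ and $Q_j$, with average fidelity at least $1-\varepsilon$. Then*

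$$\sum_{a\in Q_1,\ b\in Q_j}\mathcal E_{ab}\ge1-6\varepsilon .$$

*Proof.* Let $F_x$ be the fidelity given the record $x$. In the decoded state, $\langle XX\rangle$ and $\langle ZZ\rangle$ are at least $2F_x-1$. Since $Z\otimes I$ anticommutes with $XX$,

$$\langle Z\otimes I\rangle^2\le1-\langle XX\rangle^2\le4(1-F_x),$$

and the same holds for $I\otimes Z$. The covariance of the two decoded $Z$-outcomes is thus at least $1-6(1-F_x)$.

By (U2), this covariance equals $\operatorname{Cov}(f,g\mid x)$. Here $f$ and $g$ take values in $[-1,1]$, and are functions of the single-qubit readouts $y_a=\pm1$ on $Q_1$ and $y_b=\pm1$ on $Q_j$ respectively. A qubit already measured by the pattern is in a known pure state, so its readout is independent of the others.

Order each register, and let $y_{<a}$ denote the readouts preceding $a$ in its own register. Suppress the conditioning on $x$. The martingale differences of $f$ have the form $c_a(y_{<a})\,(y_a-\mathbb E[y_a\mid y_{<a}])$ with $|c_a|\le1$. Hence

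$$\operatorname{Cov}(f,g)=\sum_a\mathbb E\big[c_a\operatorname{Cov}(y_a,g\mid y_{<a})\big].$$

Expand $g$ in the same way, conditionally on $y_{<a}$, and then average over $x$. This gives

$$1-6\varepsilon\le\sum_{a,b}\mathbb E\,\big|\operatorname{Cov}(y_a,y_b\mid x,y_{<a},y_{<b})\big| .$$

Each term on the right is at most $\mathcal E_{ab}$. To see this, run the pattern, read $y_{<a}$ and $y_{<b}$, and apply the theorem of [16] to the remaining pure state. On branches where the pattern would measure $a$ or $b$, the covariance is zero, so we may stop there and measure the other qubits arbitrarily. ∎

### Proof of part (c)

Take $\varepsilon=1/12$ and a depth $D=O(n)$ sufficient to make a Bell pair between qubit $1$ and any qubit $j$. Let $A$ be the adjacency matrix of the corresponding graph, and put $\kappa=\|A\|\,|\sin\alpha|$.

There are at most $(A^k)_{ab}$ trails of length $k$ from $a$ to $b$. If $\kappa<1$, then summing Lemma 3 over $j=2,\dots,n$ and applying Lemma 2 gives

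$$
\frac{n-1}{2}\le\sum_{k\ge1}|\sin\alpha|^k\,\mathbf 1_{Q_1}^{\mathsf T}A^k\,\mathbf 1_{Q_2\cup\dots\cup Q_n}
\le\frac{\kappa}{1-\kappa}\,w\sqrt{n-1}.
$$

Since $w=\mathrm{polylog}(n)$, the values of $\kappa$ in a universal family cannot all lie below a constant smaller than $1$.

For any graph, $\|A\|\le\Delta$. This gives $\Delta|\sin\alpha|\ge1$.

The edges of a planar graph split into three forests [17], so they can be oriented with out-degree at most three. Then $A=A_\to+A_\to^{\mathsf T}$, where $A_\to$ has row sums at most $3$ and column sums at most $\Delta$. Thus $\|A\|\le2\sqrt{3\Delta}$, which gives $12\Delta\sin^2\alpha\ge1$. ∎

*Remark.* On the square lattice, at most $4\cdot3^{k-1}$ trails of length $k$ leave a vertex. For $|\sin\alpha|<1/3$, inequality (10) shows that $\mathcal E_{ab}$ decays exponentially with distance and that $\sum_b\mathcal E_{ab}$ is bounded. By Lemma 3, these lattice states are not universal, although they do support post-selected computation [3].

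## 8 Conclusions and further work

Any one non-Clifford parity-phase gate, applied once per edge of a bounded-degree planar graph, suffices for universal computation with Pauli $X$ and $Z$ measurements. For a weak gate, the necessary and sufficient degree is of order $\alpha^{-2}$ on planar graphs and of order $\alpha^{-1}$ on general graphs. Planarity therefore has a quadratic cost in connectivity.

The constants in our upper bounds are inherited from a fault-tolerance threshold and are far too large for an experiment. The least degree at a particular angle remains open, for instance whether degree three suffices at $\alpha=\pi/4$ without double edges. Our rotation patterns are also sequential, and we have not tried to minimise the number of rounds of feed-forward.

The lower bounds concern the preparation of encoded states in designated registers. They do not by themselves give a classical algorithm for patterns with classical output. Sampling algorithms for short-time dynamics are known under conditions on the measurements [18]. It would be interesting to know whether convergence of the trail sum (10) is enough for efficient classical simulation of every adaptive pattern.

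## References

[1] R. Raussendorf and H. J. Briegel. A one-way quantum computer. *Phys. Rev. Lett.* 86, 5188 (2001).

[2] A. Kissinger and J. van de Wetering. Universal MBQC with generalised parity-phase interactions and Pauli measurements. *Quantum* 3, 134 (2019).

[3] T. Yamazaki and Y. Takeuchi. Measurement-based quantum computation on weighted graph states with arbitrarily small weight. arXiv:2512.01327 (2025).

[4] D. Gross, J. Eisert, N. Schuch and D. Pérez-García. Measurement-based quantum computation beyond the one-way model. *Phys. Rev. A* 76, 052315 (2007).

[5] J. Miller and A. Miyake. Hierarchy of universal entanglement in 2D measurement-based quantum computation. *npj Quantum Inf.* 2, 16036 (2016).

[6] Y. Takeuchi, T. Morimae and M. Hayashi. Quantum computational universality of hypergraph states with Pauli-X and Z basis measurements. *Sci. Rep.* 9, 13585 (2019).

[7] M. Gachechiladze, O. Gühne and A. Miyake. Changing the circuit-depth complexity of measurement-based quantum computation with hypergraph states. *Phys. Rev. A* 99, 052304 (2019).

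[8] R. Frantzeskakis et al. Extracting perfect GHZ states from imperfect weighted graph states via entanglement concentration. *Phys. Rev. Research* 5, 023124 (2023).

[9] D. F. Milne and N. V. Korolkova. Composite cluster states and alternative architectures for one-way quantum computation. arXiv:1202.1143 (2012).

[10] M. A. Nielsen and C. M. Dawson. Fault-tolerant quantum computation with cluster states. *Phys. Rev. A* 71, 042323 (2005).

[11] P. Aliferis and D. W. Leung. Simple proof of fault tolerance in the graph-state model. *Phys. Rev. A* 73, 032308 (2006).

[12] M. E. Fisher. Critical temperatures of anisotropic Ising lattices. II. General upper bounds. *Phys. Rev.* 162, 480 (1967).

[13] J. Ginibre. General formulation of Griffiths' inequalities. *Commun. Math. Phys.* 16, 310 (1970).

[14] D. Aharonov and M. Ben-Or. Fault-tolerant quantum computation with constant error rate. *SIAM J. Comput.* 38, 1207 (2008). arXiv:quant-ph/9906129.

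[15] P. Aliferis, D. Gottesman and J. Preskill. Quantum accuracy threshold for concatenated distance-3 codes. *Quantum Inf. Comput.* 6, 97 (2006).

[16] F. Verstraete, M. Popp and J. I. Cirac. Entanglement versus correlations in spin systems. *Phys. Rev. Lett.* 92, 027901 (2004).

[17] C. St. J. A. Nash-Williams. Decomposition of finite graphs into forests. *J. London Math. Soc.* 39, 12 (1964).

[18] C. Yin and A. Lucas. Heisenberg-limited metrology with perturbing interactions. arXiv:2308.10929 (2023).
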